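# Off-Diagonal Geometric Phases Determine the Adiabatic Evolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the geometric phases of a system with at least three energy levels generically determine its whole parallel-transport operator, transition probabilities included. The levels may have arbitrary degeneracies, and the determination is stable under small errors. For a complete set of $n\ge3$ nondegenerate levels, the $n^2-n+1$ phases of Manini and Pistolesi obey exactly one relation, whose gradient gives the probabilities.

---

Let a Hamiltonian $H(\mathbf s)$ be carried slowly along an open path in parameter space. The overlap of each eigenstate with its own initial value contains the geometric phase of Pancharatnam and Berry [1,2], which becomes a matrix for a degenerate level [3]. Manini and Pistolesi [4] found that overlaps between different eigenstates also carry measurable phases. For $n$ nondegenerate levels with nonzero overlaps, they reduced all of these to $n^2-n+1$ basic factors. Off-diagonal phases have since been observed with neutrons [5], extended to mixed states [6] and degenerate levels [7], and expressed through Bargmann invariants [8].

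In these works the phases are only part of the geometric information. The independence established in Ref. [4] treats the phases of the overlaps as free variables. Reference [8] counts the phase parameters that remain alongside $n(n-1)/2$ moduli, and the completeness theorems for Bargmann invariants also use moduli [9]. The closest results in the opposite direction concern $3\times3$ quark mixing. Aleksan, Kayser and London recovered that matrix from four phases [10], and Kuo and Lee analyzed its invariants at unit determinant [11]. Both arguments are special to three dimensions. Botero related the modulus of an $SU(n)$ matrix element to the variation of its phase over the group [12], which requires more than one evolution.

In this Letter we prove that the phases of a single generic evolution leave no freedom in the moduli. This holds for every number $n\ge3$ of levels and every pattern of degeneracies, and it fails for $n=2$. We also find how many phases are really independent, and extend to all paths the determinant rule obtained in Ref. [4] for permutations.

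Let $H(\mathbf s)$ act on $\mathbb C^N$ and have $n$ distinct levels along a piecewise smooth path from $\mathbf s_1$ to $\mathbf s_2$. We label the levels by their constant degeneracies, $m_1\ge\dots\ge m_n$, with $\sum_j m_j=N$. The columns of $\Psi_j(\mathbf s)$ are an orthonormal basis of level $j$, transported according to $\Psi_j^\dagger d\Psi_j=0$. The geometric evolution is the unitary matrix $U$ with blocks

$$U_{jk}=\Psi_j(\mathbf s_1)^\dagger\,\Psi_k(\mathbf s_2).\tag{1}$$

Along the path the diagonal blocks of $U^\dagger dU$ vanish, so $\det U=1$.

Every element of $SU(N)$ occurs in this way. Indeed, Hermitian matrices $G$ with zero diagonal blocks generate $su(N)$, so products of factors $e^{iG}$ exhaust the group. Switching on the factors in succession gives a curve $U(t)$, which is the parallel transport for $U(t)H(\mathbf s_1)U(t)^\dagger$.

Let $\mathcal D\subset SU(N)$ be the set where all blocks have maximal rank. For nondegenerate levels this is the condition $U_{jk}\neq0$ of Ref. [4]. A block loses rank only when the span of its block column lies in a proper complex subvariety of a Grassmannian. The complement of $\mathcal D$ thus has real codimension at least two, and $\mathcal D$ is open, dense and connected. On $\mathcal D$ we use the polar decomposition

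$$U_{jk}=\sigma_{jk}S_{jk},\qquad \sigma_{jk}^\dagger\sigma_{jk}=1,\qquad S_{jk}>0,\tag{2}$$

and write $\sigma_{jk}=\Phi(U_{jk})$. Here and below, the order of the factors is to be reversed when $m_j<m_k$.

A gauge change $\Psi_j\to\Psi_jg_j$ sends $\sigma_{jk}$ to $g_j^\dagger\sigma_{jk}g_k$. The $n^2-n+1$ cyclic products

$$\gamma_1=\sigma_{11},\qquad\gamma_{1k}=\sigma_{1k}\sigma_{k1},\qquad\gamma_{1jk}=\sigma_{1j}\sigma_{jk}\sigma_{k1}\qquad(2\le j,k\le n)\tag{3}$$

are therefore gauge-independent operators on level 1 [13]. They fix all the $\sigma$'s up to a gauge change. To see this, note that $\sigma_{1k}$ is an isometry onto the range of $\gamma_{1k}$, which fixes it up to $g_k$. Then $\sigma_{k1}=\sigma_{1k}^\dagger\gamma_{1k}$ and $\sigma_{jk}=\sigma_{1j}^\dagger\gamma_{1jk}\sigma_{k1}^\dagger$. For nondegenerate levels, the factors (3) are equivalent to the basic set of Ref. [4].

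Our results are the following two statements.

**(I)** *Let $n\ge3$, with arbitrary degeneracies. For each $U$ in an open dense subset of $\mathcal D$ of full measure, there is a constant $C(U)$ such that*

$$\|V-U\|\le C(U)\,\max_{j,k}\|\sigma_{jk}(V)-\sigma_{jk}(U)\|\qquad\text{for all }V\in\mathcal D.\tag{4}$$

*In particular, the phases (3) determine $U$ up to a gauge change.*

**(II)** *For $n\ge3$ nondegenerate levels, exactly $n^2-n$ of the phases (3) are functionally independent. Their algebraic relations are generated by one irreducible Laurent polynomial $F$, which depends only on $n$. With $\sigma_{jk}=e^{i\theta_{jk}}$ and $F_{jk}=\partial F/\partial\theta_{jk}$,*

$$|U_{jk}|^2=\frac{F_{jk}}{\sum_lF_{jl}}\tag{5}$$

*at every point of $\mathcal D$ where the denominator is nonzero. It vanishes only on a set of measure zero.*

Both statements have a simple geometric origin. For a varying isometry $\sigma$, the form $\omega=-i\sigma^\dagger d\sigma$ is Hermitian. For any Hermitian $K$ and $S$, the trace $\operatorname{tr}(K\,dS)$ is real, so

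$$\operatorname{Im}\operatorname{tr}\big[(\sigma K)^\dagger d(\sigma S)\big]=\tfrac12\operatorname{tr}\big(\{K,S\}\,\omega\big).\tag{6}$$

Now $\det U=1$ implies $\operatorname{tr}U^\dagger dU=0$. Taking $K=S$ in each block, we obtain a sum rule for any variation of the path:

$$\sum_{j,k}\operatorname{tr}\big(S_{jk}^2\,\omega_{jk}\big)=0.\tag{7}$$

For nondegenerate levels it reads

$$\sum_{j,k}|U_{jk}|^2\,d\theta_{jk}=0,\tag{8}$$

which remains valid outside $\mathcal D$ if vanishing overlaps are omitted. For paths that permute the eigenstates, it is the differential form of the rule $\prod_j\sigma_{j\pi(j)}=\operatorname{sgn}\pi$ of Ref. [4].

The identity behind Eq. (8) is familiar from scattering time delays [14]. We use it to identify the transition probabilities with a *normal vector* to the set of allowed phases. Two families of evolutions with the same phases then share this vector. A similar idea, with equilibrium stresses as the normals, underlies Connelly's theorem on generic global rigidity [15].

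The smallest systems illustrate both the result and its limits. For $n=2$, the cosine–sine decomposition reduces $U\in\mathcal D$, by changes of basis at the two ends, to an identity block and $m_2$ plane rotations with angles in $(0,\pi/2)$. Varying these angles changes neither the $\sigma$'s nor the determinant. Two levels are thus never determined by their phases.

For three nondegenerate levels, set $t_\pi=\prod_jU_{j\pi(j)}=|t_\pi|e^{i\alpha_\pi}$ for each permutation $\pi$. In the notation of Ref. [4], the factors $e^{i\alpha_\pi}$ are $\gamma_1\gamma_2\gamma_3$, $\gamma_{123}$, $\gamma_{132}$ for even $\pi$, and $\gamma_1\gamma_{23}$, $\gamma_2\gamma_{13}$, $\gamma_3\gamma_{12}$ for odd $\pi$. As noted in Ref. [11], $U_{jk}^*$ equals the cofactor of $U_{jk}$, so

$$|U_{jk}|^2=t_\pi-t_{\pi'},$$

where $\pi$ and $\pi'$ are the even and odd permutations sending $j$ to $k$. All six $t_\pi$ therefore have the same imaginary part $J$. Since $\prod_{\rm even}t_\pi=\prod_{\rm odd}t_\pi$, the seven phases satisfy

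$$\prod_{\pi\ \rm even}\sin\alpha_\pi=\prod_{\pi\ \rm odd}\sin\alpha_\pi.\tag{9}$$

If $J\ne0$, then $t_\pi=J(\cot\alpha_\pi+i)$, and normalization gives

$$|U_{jk}|^2=\frac{\cot\alpha_\pi-\cot\alpha_{\pi'}}{\sum_\rho\operatorname{sgn}\rho\,\cot\alpha_\rho}.\tag{10}$$

This is the three-level reconstruction of Ref. [10], written in terms of geometric phases.

We now turn to arbitrary $n\ge3$ and arbitrary degeneracies. Call $U\in\mathcal D$ *regular* if the equations

$$U^\dagger Y+Y^\dagger U=0,\qquad Y_{jk}=\sigma_{jk}K_{jk},\qquad K_{jk}=K_{jk}^\dagger\tag{11}$$

force $Y=0$. This means that no infinitesimal unitary variation of $U$ leaves all the $\sigma$'s fixed. The linear system (11) depends analytically on $U$, and $\mathcal D$ is connected. Hence, if one regular matrix exists, the regular matrices form an open dense set of full measure. We first derive (I) from this property, and then construct a regular matrix.

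At a regular point, Eq. (7) is the only relation of its kind. Suppose that Hermitian matrices $\xi_{jk}$ satisfy $\sum\operatorname{tr}(\xi_{jk}\omega_{jk})=0$ for all variations within $SU(N)$. Since $S_{jk}>0$, the equation $\{K_{jk},S_{jk}\}=2\xi_{jk}$ has a Hermitian solution. Put $Y_{jk}=\sigma_{jk}K_{jk}$ and apply Eq. (6) to the variation $iUA$, with $A$ Hermitian and traceless. We find $\operatorname{Re}\operatorname{tr}(Y^\dagger UA)=0$ for all such $A$, so $Y^\dagger U+U^\dagger Y=2c\,1$ with $c$ real. Then $Y-cU$ solves Eq. (11) and must vanish. Therefore

$$\xi_{jk}=c\,S_{jk}^2\qquad\text{for all }j,k.\tag{12}$$

To exclude distant solutions, call $V\in SU(N)$ a *partner* of $U$ if $V\neq U$ and $V_{jk}=\sigma_{jk}(U)S'_{jk}$ with all $S'_{jk}\ge0$. The set of such pairs is semialgebraic, that is, describable by finitely many polynomial equations and inequalities. We use three standard facts [16]:

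- The projection of a semialgebraic set is semialgebraic, and admits a semialgebraic section.
- A semialgebraic map on a manifold is $C^1$ outside a set of lower dimension.
- A semialgebraic subset with empty interior has a closure of lower dimension.

Suppose that the set of matrices having a partner has an interior point. On some open set of regular matrices we can then choose a partner $V(U)$ of class $C^1$. The matrices $S'_{jk}=\sigma_{jk}^\dagger V_{jk}$ are also $C^1$. Applying Eq. (6) to $\operatorname{tr}V^\dagger dV=0$ gives

$$\sum_{j,k}\operatorname{tr}\big(S'^{\,2}_{jk}\,\omega_{jk}\big)=0,$$

with the same forms $\omega_{jk}$ as for $U$. By Eq. (12), $S'^{\,2}_{jk}=cS_{jk}^2$. The traces on both sides add up to $N$ and $cN$ respectively, so $c=1$ and $V=U$, a contradiction. Regular matrices without partners thus contain an open dense set of full measure.

For such a $U$, assume that Eq. (4) fails. There is then a sequence $V_i\neq U$ along which $\|\sigma(V_i)-\sigma(U)\|/\|V_i-U\|\to0$. Any limit point other than $U$ would be a partner, so $V_i\to U$ by compactness. But regularity makes the differential of $\sigma$ injective at $U$, which bounds the ratio from below near $U$. This proves (I), provided that a regular matrix exists.

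We look for one close to the identity. Pad all blocks with zeros to size $m_1\times m_1$, and let $E_k$ project onto the first $m_k$ basis vectors $e_1,\dots,e_{m_k}$. Call a Hermitian $N\times N$ matrix $K$ *aligned* if

$$K_{jj}=0,\qquad K_{jk}=K_{kj}=E_kK_{jk}E_k\quad(j<k).$$

Let $G$ be aligned, with $G_{jk}$ positive definite on the range of $E_k$ for $j<k$. Then $U=e^{i\epsilon G}$ belongs to $\mathcal D$ for small $\epsilon>0$.

Suppose that $U$ is not regular for a sequence $\epsilon\to0$. Write a solution of Eq. (11) as $Y=ie^{i\epsilon G/2}Ze^{i\epsilon G/2}$, with $Z$ Hermitian and of unit norm. Along a subsequence, $Z\to K\neq0$. Since $\sigma_{jj}\to E_j$, the block $iK_{jj}$ is Hermitian, and so $K_{jj}=0$. For $j<k$ we have

$$U_{jk}=i\epsilon A_+,\quad (U_{kj})^\dagger=-i\epsilon A_-,\quad Y_{jk}=iB_+,\quad (Y_{kj})^\dagger=-iB_-,$$

where

$$A_\pm=G_{jk}\pm\tfrac{i\epsilon}2(G^2)_{jk}+O(\epsilon^2),\qquad B_\pm=Z_{jk}\pm\tfrac{i\epsilon}2\{G,Z\}_{jk}+O(\epsilon^2).\tag{13}$$

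Equation (11) requires $B_\pm=\Phi(A_\pm)K_\pm$, with $K_\pm$ Hermitian on the range of $E_k$. At zeroth order this shows that $K$ is aligned.

At the next order, write $\Phi(A_\pm)=E_k\pm\frac{i\epsilon}{2}\tau+O(\epsilon^2)$. The isometry condition makes $\Omega_{jk}=E_k\tau$ Hermitian. The anti-Hermitian first-order part of $E_kA_\pm$ then fixes it through

$$\{G_{jk},\Omega_{jk}\}=E_k\sum_l\{G_{jl},G_{lk}\}\,E_k.\tag{14}$$

Since $K_\pm=\Phi(A_\pm)^\dagger B_\pm$, the anti-Hermitian matrix $(K_+-K_-)/i\epsilon$ tends to $E_k\{G,K\}_{jk}-\Omega_{jk}K_{jk}$. Adding the adjoint, we obtain

$$\{\Omega_{jk},K_{jk}\}=E_k\sum_l\big(\{G_{jl},K_{lk}\}+\{K_{jl},G_{lk}\}\big)E_k.\tag{15}$$

It remains to choose $G$ so that Eq. (15) has no nonzero aligned solution. Put $r=m_3$. For $a\le r$, let $n_a\ge3$ be the number of levels with $m_j\ge a$. Decompose the range of $E_2$ into

$$W_1=\operatorname{span}(e_1,e_{r+1},\dots,e_{m_2}),\qquad W_a=\mathbb Ce_a\quad(2\le a\le r).$$

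Let $R_1$ be the tridiagonal matrix on $W_1$ with diagonal entries $1$ and neighboring entries $1/3$, and let $R_a=1$ for $a\ge2$. With positive numbers $\lambda_a$ to be chosen below, set

$$G_{12}=\bigoplus_a\lambda_aR_a,\qquad G_{jk}=\sum_{a\le m_k}\lambda_a\,e_ae_a^\dagger\quad(j<k,\ k\ge3).\tag{16}$$

Because $e_a^\dagger R_ae_a=1$, Eq. (14) is solved by

$$\Omega_{12}=\bigoplus_a(n_a-2)\lambda_aQ_a,\qquad\Omega_{jk}=\sum_{a\le m_k}(n_a-2)\lambda_a\,e_ae_a^\dagger\quad(k\ge3).$$

Here $\{R_a,Q_a\}=2e_ae_a^\dagger$, that is,

$$Q_a=2\int_0^\infty e^{-tR_a}\,e_ae_a^\dagger\,e^{-tR_a}\,dt.$$

This matrix is positive definite, since $R_a>0$ and its powers applied to $e_a$ span $W_a$. For $a\ge2$ we have $Q_a=1$.

All these matrices preserve each $W_a$, so Eq. (15) splits into sectors $a\le b$. In one sector, let $y$ be the component of $K_{12}$ mapping $W_b$ to $W_a$. Let $x_{jk}=x_{kj}=e_a^\dagger K_{jk}e_b$, which vanishes unless $j,k\le n_b$. Note that $x_{12}=e_a^\dagger ye_b$. Defining

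$$(Mx)_{jk}=\sum_{l\le n_b,\ l\ne j,k}(x_{jl}+x_{lk}),$$

we find

$$\big[(n_a-2)\lambda_a+(n_b-2)\lambda_b\big]\,x_{jk}=(\lambda_a+\lambda_b)(Mx)_{jk}\qquad(j<k,\ 3\le k\le n_b),\tag{17}$$

$$(n_a-2)\lambda_a\,Q_ay+(n_b-2)\lambda_b\,yQ_b=(\lambda_a+\lambda_b)(Mx)_{12}\,e_ae_b^\dagger.\tag{18}$$

For $a=b$, the unique solution of Eq. (18) is $(n_b-2)y=(Mx)_{12}R_a$. For $a<b$, consider first the limiting system $\lambda_a=0$, in which $(n_b-2)y=(Mx)_{12}e_ae_b^\dagger$. In both cases $y$ is determined by $x$, and

$$Mx=(n_b-2)\,x\tag{19}$$

holds for all pairs $j<k\le n_b$.

With $p_j=\sum_lx_{jl}$, Eq. (19) reads $p_j+p_k=n_bx_{jk}$. Summing over $k\neq j$ gives $2p_j=\sum_kp_k$. Since $n_b\ne2$, all the $p_j$ vanish, and hence so do $x$ and $y$. The linear system for $a<b$ is thus injective at $\lambda_a/\lambda_b=0$, and remains so for small positive ratios. Choosing $\lambda_1\ll\dots\ll\lambda_r$ forces $K=0$ in every sector. Therefore $e^{i\epsilon G}$ is regular for all small $\epsilon>0$, and the proof of (I) is complete.

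We next count the independent phases of nondegenerate levels and prove (II). By regularity, $\sigma(\mathcal D)$ is a semialgebraic set of dimension $n^2-1$ in the torus of the $n^2$ factors $\sigma_{jk}$. Removing the $n-1$ gauge angles leaves $n^2-n$ independent phases.

The Laurent polynomials that vanish on $\sigma(\mathcal D)$ form a prime ideal, because $\sigma$ is analytic on the connected set $\mathcal D$. A semialgebraic set has the same dimension as its Zariski closure [16]. This ideal therefore defines a hypersurface, and is generated by one irreducible polynomial $F$.

A gauge change preserves the ideal and only rescales the monomials of $F$, so it must rescale all of them equally. Dividing by one of these monomials makes $F$ gauge invariant. Evaluating it in the gauge $\sigma_{1k}=1$, $k\ge2$, expresses it as a Laurent polynomial in the phases (3).

Differentiating $F=0$ gives $\sum F_{jk}\,d\theta_{jk}=0$. At a regular point we apply Eq. (12) to the real and imaginary parts, and obtain $F_{jk}=c|U_{jk}|^2$. Summing over $k$ identifies $c$, so that

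$$F_{jk}=|U_{jk}|^2\sum_lF_{jl}.\tag{20}$$

By continuity this holds throughout $\mathcal D$. If the sum vanished identically, the whole gradient of $F$ would vanish on a Zariski-dense subset of the hypersurface $F=0$. That is impossible for an irreducible polynomial. The sum is thus a nonzero analytic function on $\mathcal D$, and (II) follows. Ambiguities can occur only at singular points of the hypersurface.

The hypotheses cannot simply be dropped. For a real Hamiltonian with nondegenerate levels, $U$ lies in $SO(n)$ in a real gauge and the phases are locally constant signs. An exceptional set is therefore unavoidable, and it includes the real microwave modes analyzed in Ref. [4]. The basis must also be complete. If one level of a nondegenerate $(n+1)$-level system is left unobserved, the remaining $n^2$ angles are independent, because the only relation (8) involves every overlap. The count $n^2-n+1$ of Ref. [4] is then exact. We make no reconstruction claim for vanishing overlaps, and have written an explicit algebraic relation only for $n=3$.

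In conclusion, the diagonal and off-diagonal geometric phases of a generic adiabatic evolution with at least three levels contain all of its geometric information. For nondegenerate levels they lie on one universal hypersurface, whose normal is the matrix of transition probabilities. Since the proof uses only unitarity and the value of the determinant, it also shows that a generic scattering matrix with three or more leads is fixed by its determinant and the polar factors of its reflection and transmission blocks.

---

[1] S. Pancharatnam, Proc. Indian Acad. Sci. A **44**, 247 (1956).

[2] M. V. Berry, Proc. R. Soc. London A **392**, 45 (1984).

[3] F. Wilczek and A. Zee, Phys. Rev. Lett. **52**, 2111 (1984).

[4] N. Manini and F. Pistolesi, Phys. Rev. Lett. **85**, 3067 (2000).

[5] Y. Hasegawa *et al.*, Phys. Rev. Lett. **87**, 070401 (2001).

[6] S. Filipp and E. Sjöqvist, Phys. Rev. Lett. **90**, 050403 (2003).

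[7] D. Kult, J. Åberg, and E. Sjöqvist, Europhys. Lett. **78**, 60004 (2007).

[8] N. Mukunda, Arvind, S. Chaturvedi, and R. Simon, Phys. Rev. A **65**, 012102 (2001).

[9] For a review, see L. Zhang and B. Xie, arXiv:2601.01858.

[10] R. Aleksan, B. Kayser, and D. London, Phys. Rev. Lett. **73**, 18 (1994).

[11] T. K. Kuo and T.-H. Lee, Phys. Rev. D **71**, 093011 (2005).

[12] A. Botero, arXiv:math-ph/0310065.

[13] Equation (3) multiplies polar factors, as in the iterative holonomy of E. Sjöqvist, D. Kult, and J. Åberg, Phys. Rev. A **74**, 062101 (2006). Reference [7] instead takes the polar factor of the product. For the cycles in Eq. (3), the two prescriptions agree when at most one level is degenerate. Statement (I) refers to Eq. (3).

[14] F. T. Smith, Phys. Rev. **118**, 349 (1960).

[15] R. Connelly, Discrete Comput. Geom. **33**, 549 (2005).

[16] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Chap. 2; L. van den Dries, *Tame Topology and O-minimal Structures* (Cambridge University Press, 1998), Chaps. 4, 6 and 7.
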